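\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{EvertsesTheorem}[thm]{Evertse's Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pop}{\operatorname{pop}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lt}[1]{\mathsf{#1}}

\begin{document}

\title[Integer sequences of level four]{Equality of integer sequences of level four is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of nonnegative integers has \emph{level $k$} if it is computed by a deterministic automaton whose memory is a $k$-fold iterated pushdown. Level~$2$ gives the sequences defined by systems of linear recurrences with nonnegative integer coefficients, and level~$3$ gives those defined by polynomial recurrences.

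S\'enizergues proved that equality of sequences is decidable at level~$3$. We settle the remaining levels by showing that it is undecidable at level~$4$, even when one of the two sequences is the fixed level~$3$ sequence $2^{2^n}$. It follows from the construction that no algorithm recognises which sequences of level~$4$ have level~$3$. In the positive direction, we show that the equational theory of the nonnegative integers remains decidable when all sequences of level~$2$ are adjoined to addition and multiplication as unary operations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\mathbb{N}=\{1,2,\dots\}$ and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$. An iterated pushdown, in the sense of Maslov~\cite{mas}, is a pushdown whose entries carry further pushdowns, nested to some fixed depth~$k$. A deterministic automaton with such a memory \emph{computes} the sequence $u\colon\mathbb{N}_0\to\mathbb{N}_0$ if, when started with $n$ symbols in its innermost pushdown, it prints exactly $u_n$ symbols and halts. The class of these sequences is denoted by $\mathbb{S}_k$, and its members are said to have \emph{level~$k$}. Some familiar examples are
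\[
n^2,\ 2^n,\ F_n\in\mathbb{S}_2,\qquad n!,\ 2^{2^n}\in\mathbb{S}_3,\qquad n^n,\ 2^{2^{2^n}}\in\mathbb{S}_4,
\]
where $F_n$ is the $n$th Fibonacci number. The \emph{equality problem} for $\mathbb{S}_k$ takes two automata, each computing a sequence of level~$k$, and asks whether the sequences coincide.

The hierarchy was introduced by S\'everine Fratani and G\'eraud S\'enizergues~\cite{frasen}, who established many closure properties for it. Its first stages are well understood. The members of $\mathbb{S}_2$ are the \emph{$\mathbb{N}$-rational} sequences $\lambda A^n\mu$, where the row $\lambda$, the square matrix $A$ and the column $\mu$ have entries in $\mathbb{N}_0$ (see Fert\'e, Marin and S\'enizergues~\cite{FMS}), and their equality is a matter of linear algebra. S\'enizergues~\cite{sen07,sen23} showed that the members of $\mathbb{S}_3$ are the coordinates of the orbits of polynomial maps $\mathbb{N}_0^m\to\mathbb{N}_0^m$ with coefficients in~$\mathbb{N}_0$, and deduced from the theory of polynomial ideals that the equality problem for $\mathbb{S}_3$ is decidable. Algorithms of the same kind are given by Kauers~\cite{kau} and by Benedikt, Duff, Sharad and Worrell~\cite{BDSW}. Polynomial recurrences do not reach level~$4$: Cadilhac, Mazowiecki, Paperman, Pilipczuk and S\'enizergues~\cite{CMPPS} proved that they cannot define~$n^n$.

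To our knowledge the equality problem has remained open at every level above~$3$. Rapid growth is not in itself an obstacle. Daniel Richardson~\cite{ric} showed that equality is decidable for the sequences built from $1$ and $n$ by addition, multiplication and exponentiation, and Angus Macintyre~\cite{mac} did the same for any number of variables. Our main result is that the answer is nevertheless negative, and that even the verification of one particular closed form is impossible.

\begin{thm}\label{thm:main}
No algorithm decides, of an automaton computing a sequence $u$ of level~$4$, whether $u_n=2^{2^n}$ for all~$n$. Hence the equality problem for $\mathbb{S}_k$ is decidable if and only if $k\leq 3$.
\end{thm}

The closest earlier result is the recent theorem of Mingkun Xiao and Yixuan Sun~\cite[Corollary~7.1]{xiasun}, that equality is undecidable for the labelled \emph{trees} generated by deterministic pushdown automata of order four. In Theorem~\ref{thm:main} only one number is observed for each~$n$, and one side of the comparison is fixed and of lower level. Also related is the theorem of Boiret, Pi\'orkowski and Schmude~\cite{BPS} that equivalence of polynomial register automata becomes undecidable when the registers hold polynomials that may be substituted into one another. We use neither result, and reduce directly from Hilbert's tenth problem.

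Two of the ingredients are familiar. One is the testing of a bounded integer by a product of linear factors (compare~\cite{BPS}). The other is the removal of subtraction by carrying $U+y$ and $U-y$ in place of $y$, for a large known~$U$; Hrube\v{s}~\cite{hru} uses a device of this kind for arithmetic circuits. The work lies in fitting them into level~$4$. There, an inner loop can run only for a time determined by what the outer loops have left over, and we must also keep enough control of $U$ to finish at exactly~$2^{2^n}$.

We also give a positive result in which sequences may be nested to any depth. Let ${\bf R}$ denote the expansion of $\langle\mathbb{N}_0;+,\cdot,0,1\rangle$ that has a unary operation $n\mapsto\lambda A^n\mu$ for each triple $(\lambda,A,\mu)$ as above. Its term functions include exponential towers of every height and expressions such as $F_{F_{F_{xy}}+2^x}$.

\begin{thm}\label{thm:nested}
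The equational theory of ${\bf R}$ is decidable.
\end{thm}

When the only unary operations used are exponentials $b^x$, this is contained in~\cite{mac} and in Henson and Rubel~\cite{henrub}, while a single nesting such as $F_{F_n}$ is within the scope of~\cite{kau}. Theorem~\ref{thm:nested} does not cover exponentiation with a variable base. Its proof follows the plan used by Alex Wilkie~\cite{wil} for exponential terms, namely a reduction to normal form followed by an independence theorem. As the eigenvalues of $A$ need not be real, we obtain independence from the theory of $S$-unit equations.

\subsection{Structure of paper}
Section~\ref{sec:programs} recalls the automata and describes a simple kind of program whose output always has level~$4$. After that point there is no need to handle pushdowns. Section~\ref{sec:four} contains the proof of Theorem~\ref{thm:main}, and shows as a corollary that membership of $\mathbb{S}_3$ is undecidable within~$\mathbb{S}_4$. Section~\ref{sec:nested}, which can be read independently, proves Theorem~\ref{thm:nested} and ends with two questions.

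\section{Iterated pushdowns and programs}\label{sec:programs}

We follow the conventions of~\cite{sen23}. The only \emph{$0$-store} is the empty one, and a \emph{$(j+1)$-store} is a finite, possibly empty, list $\gamma_1[\sigma_1]\cdots\gamma_l[\sigma_l]$ in which the $\gamma_i$ are labels and the $\sigma_i$ are $j$-stores. Depths are numbered from the outside, starting at~$1$, and each depth has its own finite set of labels. Empty brackets may be omitted. The \emph{top} of a store is the word formed by its first label, the first label inside that entry, and so on until an empty store is reached. The operation $\pop_j$ deletes the entry of depth $j$ met in this way. For a nonempty word $\delta_1\cdots\delta_s$ of labels, $\push_j(\delta_1\cdots\delta_s)$ replaces that entry, say $\gamma[\sigma]$, by $\delta_1[\sigma]\cdots\delta_s[\sigma]$.

An \emph{automaton of level $k$} has finitely many states and a $k$-store. The state and the top determine at most one transition, which applies one operation, changes the state, and may print the symbol~$b$. (In~\cite{sen23} such automata are called strongly deterministic, and are regarded as reading the symbols that we regard as printed.) The automaton \emph{computes} $u$ if there are a state $q_0$ and labels $\gamma_1,\dots,\gamma_{k-1},a$ such that, for every~$n$, the run that begins in $q_0$ with store $\gamma_1[\cdots\gamma_{k-1}[a^n]\cdots]$ prints $b^{u_n}$ and ends in $q_0$ with the empty store. Enclosing the store in one further label, which is popped at the end, shows that $\mathbb{S}_k\subseteq\mathbb{S}_{k+1}$ effectively.

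\begin{defn}\label{defn:program}
A \emph{program} consists of the following data:
\begin{itemize}
\item a finite set $R$ of \emph{registers}, one of which is the \emph{output}, and an initial value $\iota_r\in\mathbb{N}_0$ for each $r\in R$;
\item a finite alphabet $C$, and a polynomial $p_{c,r}\in\mathbb{N}_0[R]$ for each $c\in C$ and $r\in R$;
\item a nonempty \emph{start word} $w_0\in C^*$, and an endomorphism $h$ of $C^*$ that sends each letter to a nonempty word.
\end{itemize}
To \emph{execute} the letter $c$ is to perform the assignments $r\leftarrow p_{c,r}$ simultaneously. For $w\in C^*$, let $r(w)$ be the value of $r$ after the letters of $w$ have been executed from left to right, starting from the initial values. The program \emph{produces} the sequence $n\mapsto r(h^n(w_0))$, where $r$ is the output. A \emph{signed program} is defined in the same way, but with polynomials from $\mathbb{Z}[R]$.
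\end{defn}

When describing a letter we list only the registers that it changes, and when describing $h$ we list only the letters that it does not fix. A letter that changes no register is \emph{silent}.

\begin{lem}\label{lem:level4}
From a program one can construct an automaton of level~$4$ computing the sequence that the program produces.
\end{lem}

\begin{proof}
Write each $p_{c,r}$, and each constant $\iota_r$, as a sum of monomials with coefficient~$1$, allowing repetitions. We treat monomials as words over~$R$, with the empty word standing for~$1$. The labels of depth~$1$ are $Z$ and a label $Z_m$ for each monomial $m$ that occurs. The labels of depth~$2$ are the registers, those of depth~$3$ are the letters of $C$ and a new label~$*$, and the only label of depth~$4$ is~$a$.

To \emph{expand} $m_1+\dots+m_s$ will mean to apply $\push_1(Z_{m_1}\cdots Z_{m_s})$ if $s\geq1$, and $\pop_1$ if $s=0$. Let $\widetilde{w}$ denote the reverse of the word~$w$. In state $q_0$ the automaton acts as follows, according to the top of the store, where $r\in R$ and $c\in C$. A move with two operations passes through an auxiliary state of its own, and every move ends in~$q_0$.
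\begin{itemize}
\item[(M0)] Top $Zr{*}$ or $Zr{*}a$: apply $\push_3(\widetilde{w_0})$.
\item[(M1)] Top $Zrca$: apply $\pop_4$ and then $\push_3(\widetilde{h(c)})$.
\item[(M2)] Top $Zrc$: apply $\pop_3$ and then expand $p_{c,r}$.
\item[(M3)] Top $Zr$: expand $\iota_r$.
\item[(M4)] Top beginning with $Z_m$: apply $\push_2(m)$, or $\pop_2$ if $m$ is empty, and then apply $\push_1(Z)$.
\item[(M5)] Top $Z$: print $b$ and apply $\pop_1$.
\end{itemize}

For $\sigma=c_1[a^{n_1}]\cdots c_l[a^{n_l}]$ with all $c_i\in C$, and for a list $\tau=r_1[\sigma_1]\cdots r_s[\sigma_s]$ of registers carrying stores of this form, put
\[
w(\sigma):=h^{n_l}(c_l)\cdots h^{n_1}(c_1)\qquad\text{and}\qquad\val(\tau):=\prod_{i=1}^s r_i(w(\sigma_i)).
\]
Choose $H\geq2$ greater than the length of every $h(c)$ and of every monomial that occurs, and put $\wt(\sigma):=\sum_i H^{n_i}$ and $\wt(\tau):=\sum_i H^{\wt(\sigma_i)}$. We show by induction on $\wt(\tau)$ that, for any store~$\omega$, the automaton passes from $Z[\tau]\omega$ in state $q_0$ to $\omega$ in state $q_0$, printing $\val(\tau)$ symbols on the way.

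If $\tau$ is empty then $\val(\tau)=1$ and (M5) applies. Otherwise let $\tau=r[\sigma]\tau'$.

Case 1: $\sigma$ is empty. Moves (M3) and (M4) cause $\iota_r$ copies of $Z[\tau']$ to be processed in turn. We have $\wt(\tau')<\wt(\tau)$ and $\val(\tau)=\iota_r\val(\tau')$.

Case 2: $\sigma=c[a^{n+1}]\sigma'$. Move (M1) leaves $w(\sigma)$ unchanged and lowers $\wt(\sigma)$, so it preserves $\val(\tau)$ and lowers $\wt(\tau)$.

Case 3: $\sigma=c[\,]\sigma'$. Let $p_{c,r}=m_1+\dots+m_s$. Moves (M2) and (M4) cause $Z[\tau_1],\dots,Z[\tau_s]$ to be processed in turn, where $\tau_i$ consists of the letters of $m_i$, each carrying~$\sigma'$, followed by~$\tau'$. Each $\tau_i$ has smaller weight than~$\tau$, and $\sum_i\val(\tau_i)=\val(\tau)$ because $w(\sigma)=w(\sigma')c$.

In each case the induction hypothesis gives the claim. Finally, if $r$ is the output, then (M0) turns the initial store $Z[r[{*}[a^n]]]$ into $Z[r[\sigma]]$ with $w(\sigma)=h^n(w_0)$.
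\end{proof}

We need three constructions with programs, all of which are effective.

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item If $u$ and $v$ are produced by programs, then so is $(u_nv_n)_n$.
\item If $u$ is produced by a program and $s\in\mathbb{N}_0$, then so is $(s,u_0,u_1,\dots)$.
\item If $e$ is a polynomial taking integer values on $\mathbb{N}_0$, then there is $n_0$ such that $n\mapsto 2^{2^{n+n_0}-e(n)}$ is produced by a program.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the disjoint union of the two programs. As start word use the two start words followed by a new letter, which multiplies the first output by the second. For (2), add a letter $\lt{D}$ that sets the output to~$s$, let $h(\lt{D})=w_0$, and use $\lt{D}$ as the start word.

For (3), write $e(n)=\sum_j e_j\binom{n}{j}$, where the $e_j$ are integers and $e_j=0$ for $j\geq l$. Choose $n_0$ so that $a_j:=2^{n_0}-e_j\geq0$ for all~$j$. Take registers $z_0,\dots,z_l$ with initial values $2^{a_0},\dots,2^{a_l}$, and a letter $\lt{E}$ performing $z_i\leftarrow z_iz_{i+1}$ for $i<l$ and $z_l\leftarrow z_l^2$. The start word is a silent letter $\lt{K}$ with $h(\lt{K})=\lt{EK}$, so that $h^n(\lt{K})=\lt{E}^n\lt{K}$. By Pascal's rule, $\log_2 z_i(\lt{E}^n)=\sum_j a_{i+j}\binom{n}{j}$. For $i=0$ this is $2^{n+n_0}-e(n)$.
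\end{proof}

\section{Sequences of level four}\label{sec:four}

By Matiyasevich's theorem~\cite{mat}, no algorithm decides whether a polynomial with integer coefficients has a zero in the positive integers. So Theorem~\ref{thm:main} is a consequence of the following more precise statement, together with the decidability at level~$3$ proved in~\cite{sen23}.

\begin{thm}\label{thm:reduction}
From $P\in\mathbb{Z}[x_1,\dots,x_d]$ one can construct an automaton of level~$4$ computing a sequence $u$ with the following properties.
\begin{enumerate}
\item If $P$ has no zero in $\mathbb{N}^d$, then $u_n=2^{2^n}$ for all~$n$.
\item If $P$ has a zero in $\mathbb{N}^d$, then $u_n>2^{2^n}$ for all sufficiently large~$n$.
\end{enumerate}
\end{thm}

The proof has two stages: we search for zeros with a signed program, and then remove the signs. The second stage depends on the signed program having a restricted shape.

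\begin{defn}\label{defn:tame}
A signed program is \emph{tame} if its registers can be divided into \emph{counters} and \emph{accumulators}, with the output an accumulator, so that the following hold.
\begin{itemize}
\item[(T1)] Counters start at~$0$. Each letter leaves a given counter unchanged, adds $1$ to it, or sets it to~$0$.
\item[(T2)] Accumulators start at $0$ or~$1$. Each letter replaces a given accumulator by a linear combination of accumulators, whose coefficients are integer polynomials in the counters.
\item[(T3)] The alphabet can be linearly ordered so that each $h(c)$ consists of one occurrence of $c$ together with letters smaller than~$c$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:search}
From $P\in\mathbb{Z}[x_1,\dots,x_d]$ one can construct a tame signed program producing a sequence $\delta$ of nonnegative integers, such that $\delta_n>0$ if and only if $P$ has a zero in $\mathbb{N}^d$ with $2(x_1+\dots+x_d)<n$.
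\end{lem}

\begin{proof}
We may assume $d\geq1$. Choose $M,l\in\mathbb{N}$ such that $B(r):=Mr^l$ satisfies $P(\vec{x})^2\leq B(r)$ whenever $1\leq x_1,\dots,x_d\leq r$. There are $b_0,\dots,b_l\in\mathbb{N}_0$ with $B(r)=\sum_k b_k\binom{r}{k}$: indeed $b_k/M$ is the number of surjections from an $l$-element set to a $k$-element set.

The counters are $\nu,x_1,\dots,x_d,i$. The accumulators are $g_0,g_1,\dots,g_d,z$ and the output~$y$; of these $g_0$ starts at~$1$ and the others at~$0$. Write $s_j$ for $x_1+\dots+x_j$. The letters that are not silent are as follows, for $1\leq j\leq d$:
\[
\begin{array}{ll}
\lt{N}\colon & \nu\leftarrow\nu+1;\\
\lt{R}_j\colon & x_j\leftarrow0,\quad g_j\leftarrow g_{j-1};\\
\lt{X}_j\colon & x_j\leftarrow x_j+1,\quad g_j\leftarrow(\nu-2s_j-1)(\nu-2s_j-2)\,g_j;\\
\lt{I}\colon & i\leftarrow0,\quad z\leftarrow g_d;\\
\lt{T}_0\colon & i\leftarrow i+1,\quad z\leftarrow(i+1-P(\vec{x})^2)\,z;\\
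\lt{A}\colon & y\leftarrow y+z.
\end{array}
\]
The silent letters are $\lt{K},\lt{L}_1,\dots,\lt{L}_d,\lt{T}_1,\dots,\lt{T}_l$. Put $\theta:=\lt{T}_0^{b_0}\cdots\lt{T}_l^{b_l}$, take $w_0:=\lt{K}\lt{R}_1\lt{L}_1$, and define
\begin{align*}
h(\lt{K})&=\lt{N}\lt{K}, & h(\lt{L}_j)&=\lt{X}_j\lt{R}_{j+1}\lt{L}_{j+1}\lt{L}_j\quad(j<d),\\
h(\lt{T}_k)&=\lt{T}_{k-1}\lt{T}_k\quad(k\geq1), & h(\lt{L}_d)&=\lt{X}_d\,\lt{I}\,\theta\,\lt{A}\,\lt{L}_d.
\end{align*}
Conditions (T1)--(T3) hold by inspection.

Induction on $m$ gives $h^m(\lt{K})=\lt{N}^m\lt{K}$ and
\begin{align*}
h^m(\lt{L}_j)&=\Bigl(\prod_{t=1}^m\lt{X}_j\,\lt{R}_{j+1}\,h^{m-t}(\lt{L}_{j+1})\Bigr)\lt{L}_j\qquad(j<d),\\
h^m(\lt{L}_d)&=\Bigl(\prod_{t=1}^m\lt{X}_d\,\lt{I}\,h^{m-t}(\theta)\,\lt{A}\Bigr)\lt{L}_d,
\end{align*}
with the factors written in increasing order of~$t$. So the execution of $h^n(w_0)$ first sets $\nu$ to~$n$. It then runs the block $\lt{I}\,h^{n-s}(\theta)\,\lt{A}$ exactly once for each $\vec{x}\in\mathbb{N}^d$ with $s:=x_1+\dots+x_d\leq n$, and during this block the counters $x_1,\dots,x_d$ hold~$\vec{x}$.

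Put $G_n(s):=\prod_{t=1}^{2s}(n-t)$. After each execution of $\lt{R}_j$ or $\lt{X}_j$ we have $g_j=G_n(s_j)$, and the loops inside $\lt{L}_j$ do not alter $g_j$ or~$s_j$. By Pascal's rule, $h^r(\lt{T}_k)$ contains $\binom{r}{k}$ copies of~$\lt{T}_0$, so $h^r(\theta)$ consists of $B(r)$ copies of $\lt{T}_0$ along with silent letters. Therefore
\begin{equation}\label{eq:delta}
\delta_n=\sum_{\vec{x}\in\mathbb{N}^d,\ s\leq n}G_n(s)\prod_{t=1}^{B(n-s)}\bigl(t-P(\vec{x})^2\bigr).
\end{equation}

Consider one summand. If $2s\geq n$, then $G_n(s)=0$, because $n\geq s\geq1$. If $2s<n$, then $G_n(s)>0$ and each $x_j$ is at most $n-s$, so that $0\leq P(\vec{x})^2\leq B(n-s)$. In this case the product in~\eqref{eq:delta} is $0$ when $P(\vec{x})\neq0$, and is $B(n-s)!$ when $P(\vec{x})=0$.
\end{proof}

The factor $G_n(s)$ deals with the difficulty mentioned in the introduction. When $s$ is close to $n$, the innermost loop is too short to test $P(\vec{x})$, and these iterations have to be cancelled by the outer loops.

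\begin{lem}\label{lem:signs}
From a tame signed program producing $\delta$, one can construct a polynomial $e$, taking values in $\mathbb{N}_0$ on $\mathbb{N}_0$, and a program producing $n\mapsto2^{e(n)}+\delta_n$.
\end{lem}

\begin{proof}
By (T2), for any sufficiently large $\kappa\in\mathbb{N}$, the new value that a letter gives to an accumulator $y$ can always be written as
\begin{equation}\label{eq:update}
y'=\sum_{j=1}^{W}\varepsilon_jm_jy_j,
\end{equation}
where $W\leq2^\kappa$, each $\varepsilon_j$ is a sign, each $y_j$ is an accumulator, and each $m_j$ is a monomial in the counters of degree at most~$\kappa$. Fix such a~$\kappa$.

The new program has the same alphabet, start word and endomorphism. It retains the counters, with their assignments. It also has registers $S$, $U$, $\overline{1}$, a register $\overline{x}$ for each counter~$x$, and registers $y^+,y^-$ for each accumulator~$y$. We arrange that after $t$ letters have been executed,
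\begin{equation}\label{eq:invariant}
S=2^t,\quad\overline{1}=S-1,\quad\overline{x}=S-x,\quad U=2^{\kappa t(t+1)/2},\quad y^\pm=U\pm y,
\end{equation}
where $y$ refers to the signed program. For $t=0$ these values are nonnegative, and they are the initial values.

Every letter, including those that were silent, performs $S\leftarrow2S$, $\overline{1}\leftarrow\overline{1}+S$ and $U\leftarrow(2S)^\kappa U$. It replaces $\overline{x}$ by $\overline{x}+S$, $\overline{x}+\overline{1}$ or $2S$, according as it leaves, increments or resets~$x$. This preserves the first four equations in~\eqref{eq:invariant}.

Write a monomial $m$ of degree at most $\kappa$ as $f_1\cdots f_\kappa$, where each $f_i$ is a counter or~$1$, and put
\[
\overline{m}:=\sum_{i=1}^{\kappa}f_1\cdots f_{i-1}\,\overline{f_i}\,S^{\kappa-i}.
\]
This is a polynomial with nonnegative coefficients in the new registers, and under~\eqref{eq:invariant} it telescopes to $S^\kappa-m$. Hence $\overline{m}U+my^\pm=S^\kappa U\pm my$. In place of~\eqref{eq:update}, the letter now performs
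\[
y^\pm\leftarrow(2^\kappa-W)S^\kappa U+\sum_{j=1}^{W}\bigl(\overline{m_j}\,U+m_j\,y_j^{\pm\varepsilon_j}\bigr).
\]
The right hand side has nonnegative coefficients, and its value is $(2S)^\kappa U\pm y'$. So the last equation in~\eqref{eq:invariant} is preserved too.

Take $y^+$ as the output, where $y$ was the output of the signed program. The sequence produced is $2^{e(n)}+\delta_n$, where $e(n)=\kappa\,t(n)(t(n)+1)/2$ and $t(n)$ is the length of $h^n(w_0)$. By (T3), the matrix that counts the occurrences of each letter in each $h(c)$ is $I+E$ with $E$ nilpotent. Its $n$th power is $\sum_j\binom{n}{j}E^j$, so $t$, and with it $e$, is a polynomial that can be computed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\delta$ be given by Lemma~\ref{lem:search}, let $e$ be given by Lemma~\ref{lem:signs}, and let $n_0$ be given by Lemma~\ref{lem:closure}(3). By Lemma~\ref{lem:closure}(1), some program produces the product of $2^{e(n)}+\delta_n$ and $2^{2^{n+n_0}-e(n)}$. Apply Lemma~\ref{lem:closure}(2) $n_0$ times to obtain a program producing the sequence $u$ with $u_n=2^{2^n}$ for $n<n_0$ and
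\begin{equation}\label{eq:u}
u_{n+n_0}=2^{2^{n+n_0}}\bigl(1+2^{-e(n)}\delta_n\bigr)\qquad(n\geq0).
\end{equation}
If $P$ has no zero in $\mathbb{N}^d$, then $\delta_n=0$ for all~$n$. If it has one, then $\delta_n>0$ for all large~$n$. Lemma~\ref{lem:level4} supplies the automaton.
\end{proof}

Theorem~\ref{thm:reduction} shows that equality for all sufficiently large $n$ is undecidable as well. Also, since unequal sequences can be told apart by running their automata, no recursively enumerable proof system derives exactly the true equalities at level~$4$.

A small change to the program gives a further consequence. The last paragraph of the proof adapts the argument by which~\cite{CMPPS} shows that $n^n$ is not defined by polynomial recurrences.

\begin{cor}\label{cor:level}
No algorithm decides, of an automaton computing a sequence of level~$4$, whether that sequence has level~$3$.
\end{cor}

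\begin{proof}
In the program of Lemma~\ref{lem:search}, append to the start word a silent letter $\lt{J}$ with $h(\lt{J})=\lt{YJ}$. Consider two versions: in the first $\lt{Y}$ is silent, and in the second it performs $y\leftarrow\nu y$. Both are tame, and they produce $\delta_n$ and $n^n\delta_n$. If we use the same $\kappa$ for both in Lemma~\ref{lem:signs}, then they have the same $e$, and we may use the same~$n_0$. Let $u$ and $v$ be the resulting sequences of level~$4$. If $P$ has no zero in $\mathbb{N}^d$, then both equal $2^{2^n}$ and so have level~$3$. It suffices to show that otherwise they do not both have level~$3$.

Suppose that $P$ has a zero and that $u,v\in\mathbb{S}_3$. By~\eqref{eq:u}, for all large $n$,
\[
n^n=\frac{v_{n+n_0}-2^{2^{n+n_0}}}{u_{n+n_0}-2^{2^{n+n_0}}}.
\]
By the description of $\mathbb{S}_3$ in~\cite{sen23}, the three sequences on the right are coordinates of one orbit $(\pi_n)$ of a polynomial map $\mathbb{Q}^m\to\mathbb{Q}^m$. So for $0\leq j\leq m$ there is a rational function in $m$ variables that, for large $n$, is defined at $\pi_n$ and takes the value $(n+j)^{n+j}$ there. These $m+1$ functions are algebraically dependent. Hence there is a nonzero $\Phi\in\mathbb{Z}[y_0,\dots,y_m]$ with $\Phi(n^n,\dots,(n+m)^{n+m})=0$ for all large~$n$.

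Let $a,b\in\mathbb{N}$. For each prime $p>a+m$ there are arbitrarily large $n$ with $n\equiv a\pmod p$ and $n\equiv b\pmod{p-1}$, and Fermat's little theorem shows that $p$ divides $\Phi(a^b,(a+1)^{b+1},\dots,(a+m)^{b+m})$. This integer is therefore~$0$. Now choose $a$ so that the monomials of $\Phi$ take distinct values at $(a,a+1,\dots,a+m)$, which is possible because they give distinct polynomials in~$a$. We obtain a nontrivial linear relation, valid for every $b\in\mathbb{N}$, between the $b$th powers of distinct positive numbers. This contradicts the nonvanishing of the Vandermonde determinant.
\end{proof}

\section{Nested linear recurrences}\label{sec:nested}

We turn to Theorem~\ref{thm:nested}. The closed form of a linear recurrence sequence can fail at its first few arguments, and can involve roots of unity. The first lemma lets us dispose of both matters by a finite division into cases. For $T\in\mathbb{N}_0$ and $M\in\mathbb{N}$, write $a\equiv_{T,M}b$ if either $a=b$, or $a,b\geq T$ and $a\equiv b\pmod M$. This is a congruence of finite index on the semiring~$\mathbb{N}_0$, and we apply it to tuples coordinatewise.

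\begin{lem}\label{lem:cells}
Given $T,M$ and finitely many terms of ${\bf R}$, one can compute $T',M'$ such that $\vec{a}\equiv_{T',M'}\vec{b}$ implies $t(\vec{a})\equiv_{T,M}t(\vec{b})$ for each of the given terms~$t$.
\end{lem}

\begin{proof}
Any two of these congruences have a common refinement of the same kind, so it is enough to treat one term, by induction. Variables, constants, sums and products are immediate. Consider $u(t)$, where $u(n)=\lambda A^n\mu$. There are only finitely many matrices of a given size modulo $\equiv_{T,M}$, so a search finds $T_1\geq0$ and $M_1\geq1$ with $A^{T_1}\equiv_{T,M}A^{T_1+M_1}$ entrywise. Then $a\equiv_{T_1,M_1}b$ implies $u(a)\equiv_{T,M}u(b)$, and we apply the induction hypothesis to $t$ with $T_1,M_1$.
\end{proof}

Fix a number field $K\subseteq\mathbb{C}$ and multiplicatively independent $\beta_1,\dots,\beta_r\in K^\times$. For $v\in\mathbb{Z}^r$ write $\beta^v:=\beta_1^{v_1}\cdots\beta_r^{v_r}$ and $|v|:=\max_i|v_i|$. Normalise the absolute values $\|\cdot\|_w$ of $K$ so that $H(X)=\prod_w\max_i\|X_i\|_w$ is the absolute height of a projective point~$X$, and put $\hgt(a):=\log H(1:a)$ for $a\in K$. Let $S$ be a finite set of places that contains the infinite places and for which every $\beta_i$ is an $S$-unit. The logarithmic embedding of the $S$-units has finite kernel and discrete image, so there is $c_0>0$ with
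\begin{equation}\label{eq:height}
\hgt(\beta^v)\geq c_0|v|\qquad(v\in\mathbb{Z}^r).
\end{equation}
Call a vanishing sum \emph{minimal} if it has at least two terms and no proper nonempty subsum vanishes. We use the following case of~\cite[Theorem~1]{eve}.

\begin{EvertsesTheorem}\label{thm:evertse}
For each $m$, only finitely many points $X\in\mathbb{P}^{m-1}(K)$ have $S$-integer coordinates $X_1,\dots,X_m$ such that $X_1+\dots+X_m=0$ is a minimal vanishing sum and $\prod_{w\in S}\prod_{i}\|X_i\|_w\leq H(X)^{1/2}$.
\end{EvertsesTheorem}

The next consequence is well known (see Laurent~\cite{lau}), and we include the short deduction.

\begin{lem}\label{lem:sunit}
For each $m$ there is a constant $c_1$ with the following property. If $\eta\geq1$ and $\sum_{i=1}^m a_i\beta^{v^{(i)}}=0$ is a minimal vanishing sum, where $a_i\in K^\times$ and $\hgt(a_i)\leq\eta$ for all~$i$, then $|v^{(i)}-v^{(j)}|\leq c_1\eta$ for all $i,j$.
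\end{lem}

\begin{proof}
All implied constants depend only on $K$, $S$, $\beta$ and~$m$. There is $q\in\mathbb{N}$ with $\log q=O(\eta)$ such that each $qa_i$ is an algebraic integer. Put $X_i:=qa_i\beta^{v^{(i)}}$. By the product formula,
\[
\prod_{w\in S}\prod_i\|X_i\|_w=\prod_i\prod_{w\in S}\|qa_i\|_w\leq\exp(O(\eta)).
\]
So either $X$ is one of the finitely many points in Theorem~\ref{thm:evertse}, or $H(X)^{1/2}\leq\exp(O(\eta))$. In both cases $\log H(X)=O(\eta)$. Therefore $\hgt(\beta^{v^{(i)}-v^{(j)}})\leq\hgt(X_i/X_j)+2\eta=O(\eta)$, and~\eqref{eq:height} applies.
\end{proof}

\begin{defn}\label{defn:expression}
Fix $k\geq1$. An \emph{expression of depth~$0$} is a polynomial in $K[x_1,\dots,x_k]$. An \emph{expression of depth $j+1$} has the form
\begin{equation}\label{eq:expression}
E=p_0+\sum_{i=1}^m p_i\,\beta^{f_i},
\end{equation}
where $m\geq0$, the $p_i$ are polynomials in $K[x_1,\dots,x_k]$, and each $f_i$ is an $r$-tuple of expressions of depth $j$ that take only integer values on~$\mathbb{N}_0^k$. Each expression defines a function $\mathbb{N}_0^k\to K$. Put $f_0:=0$. We call $E$ \emph{reduced} if $p_1,\dots,p_m$ are nonzero and the function $f_i-f_{i'}$ is nonconstant whenever $0\leq i<i'\leq m$.
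\end{defn}

An expression of depth $j$ is also one of depth $j+1$, and sums, differences and products of expressions of depth $j$ can be rewritten as expressions of depth~$j$. If $f_{i'}-f_i$ has the constant value $v$, then $p_{i'}\beta^{f_{i'}}=\beta^vp_{i'}\beta^{f_i}$, and the two summands can be merged. By merging in this way and deleting zero summands, any expression can be reduced without changing its depth or the function that it defines.

We evaluate expressions at the points $\xi_n:=(2^n,2^{n^2},\dots,2^{n^k})$. The ratio of two distinct monomials at $\xi_n$ tends to $0$ or to~$\infty$. So if $p$ is a nonzero polynomial then $p(\xi_n)\neq0$ for all large~$n$, and if $p$ is nonconstant then $|p(\xi_n)|/n^k\to\infty$. Moreover $\hgt(p(\xi_n))=O(n^k)$.

\begin{lem}\label{lem:independence}
If the expression $E$ in~\eqref{eq:expression} is reduced and $m\geq1$, then $\hgt(E(\xi_n))/n^k\to\infty$. In particular, $E$ does not define the zero function.
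\end{lem}

\begin{proof}
We use induction on the depth $j+1$ of~$E$. First let $g$ be an expression of depth $j$ that defines a nonconstant, integer valued function. We claim that
\begin{equation}\label{eq:growth}
|g(\xi_n)|/n^k\to\infty.
\end{equation}
After reduction, either $g$ is a nonconstant polynomial, or the induction hypothesis applies to it. The first case was noted above. In the second, \eqref{eq:growth} follows because a nonzero integer $a$ has $\hgt(a)=\log|a|$.

Now suppose that $\hgt(E(\xi_n))=O(n^k)$ for $n$ in some infinite set. For these $n$ we have
\[
\bigl(p_0(\xi_n)-E(\xi_n)\bigr)\beta^{0}+\sum_{i=1}^m p_i(\xi_n)\,\beta^{f_i(\xi_n)}=0,
\]
and all the coefficients have height $O(n^k)$. Divide the nonzero terms into minimal vanishing sums. For large $n$ the term of index $1$ is nonzero, so it lies in one of these sums together with a term of some index $i\in\{0,2,\dots,m\}$. One value of $i$ occurs for infinitely many~$n$, and for those $n$ Lemma~\ref{lem:sunit} gives $|f_1(\xi_n)-f_i(\xi_n)|=O(n^k)$. But $E$ is reduced, so some coordinate of $f_1-f_i$ is nonconstant. This contradicts~\eqref{eq:growth}.
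\end{proof}

Theorem~\ref{thm:evertse} is ineffective, but it is needed only to show that the following algorithm is correct.

\begin{lem}\label{lem:zerotest}
There is an algorithm that, given $K$, $\beta$ and an expression, decides whether the expression defines the zero function.
\end{lem}

\begin{proof}
At depth~$0$, inspect the coefficients. At depth $j+1$, we can decide whether a coordinate $g$ of $f_{i'}-f_i$ is constant, by computing $g(0,\dots,0)$ and applying the algorithm at depth $j$ to $g-g(0,\dots,0)$. So the expression can be reduced effectively. By Lemma~\ref{lem:independence}, the reduced expression defines the zero function if and only if $m=0$ and $p_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Let $s\approx t$ be an equation in the signature of~${\bf R}$. Let $K$ be the field generated by the eigenvalues of the matrices that occur in it, and let $\Gamma$ be the multiplicative group generated by the nonzero eigenvalues. The lattice of multiplicative relations between finitely many nonzero algebraic numbers has a basis of effectively bounded size (Masser~\cite{masser}), and so can be computed. We can therefore compute the order $M$ of the torsion subgroup of $\Gamma$, multiplicatively independent generators $\beta_1,\dots,\beta_r$ of a complement to it, and a representation $\alpha=\zeta_\alpha\beta^{v_\alpha}$ of each nonzero eigenvalue, where $\zeta_\alpha^M=1$. Let $T$ be an upper bound for the sizes of the matrices. For each unary operation $u$ in the equation, the Jordan form gives polynomials $q_{u,\alpha}$ over $K$ with
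\begin{equation}\label{eq:closed}
u(n)=\sum_\alpha q_{u,\alpha}(n)\,\zeta_\alpha^n\,\beta^{nv_\alpha}\qquad(n\geq T).
\end{equation}

Apply Lemma~\ref{lem:cells} to $T$, $M$ and all subterms of $s$ and~$t$. It suffices to decide the equation on each of the finitely many $\equiv_{T',M'}$-classes of assignments. On such a class, each variable either has a fixed value or ranges over a progression $a+M'\mathbb{N}_0$. So the class is parametrised by $\mathbb{N}_0^k$ for some~$k$, with each variable a polynomial in the parameters. If $k=0$, we evaluate both sides.

If $k\geq1$, we construct by induction an expression for the restriction of each subterm to the class. Only subterms of the form $u(t')$ need attention. The values of $t'$ lie in a single $\equiv_{T,M}$-class, which we identify by evaluating $t'$ at one point. If this class is a singleton, then $u(t')$ is constant. Otherwise $t'\geq T$ throughout, and each $\zeta_\alpha^{t'}$ is constant. Substituting the integer valued expression for $t'$ into~\eqref{eq:closed} then gives an expression for~$u(t')$.

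Finally, apply Lemma~\ref{lem:zerotest} to the difference of the expressions for $s$ and~$t$.
\end{proof}

\begin{remark}
The nonnegativity of the matrix entries is used in Lemma~\ref{lem:cells}, and it is not easily weakened to nonnegativity of the values. The sequence $z=(1,0,0,\dots)$ is $\mathbb{N}$-rational, and if $v$ is the square of an integer linear recurrence sequence, then $z(v(x))\approx0$ holds exactly when that sequence has no zero. An extension of Theorem~\ref{thm:nested} to all nonnegative linear recurrence sequences would therefore decide the Skolem problem.
\end{remark}

Two neighbouring questions are not answered here. Theorem~\ref{thm:main} compares a sequence of level~$4$ with one of level~$3$, and we do not know whether a sequence of level~$4$ can be effectively compared with one of level~$2$. The products in~\eqref{eq:delta} grow too quickly for our construction to apply. We also do not know whether equality is decidable for the mappings of level~$3$ from words to words studied in~\cite{sen23}, when the output alphabet has more than one letter.

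\section*{AI assistance}
The arguments and the text of this paper were produced by an AI system. The proofs have not been checked by a proof assistant.

\end{document}
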